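\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calN}{\mathcal{N}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}
\allowdisplaybreaks

\title{Lipschitz Constants of Deep Random ReLU Networks with Biases: Sharp Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

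\begin{document}
\maketitle

\begin{abstract}
Consider a ReLU network on $\R^d$ with $L$ hidden layers of width $N$ and Gaussian weights at the He scaling. Dirksen, Finke, Geuchen, St\"oger and Voigtlaender \cite{DFGSV} proved that its Lipschitz constant has order $\sqrt{d\log(eL)}$ if the biases vanish and $N\gtrsim dL^6\log(eL)$. For networks with biases the order has remained open. Their upper bound is $\sqrt d(\sqrt L+\sqrt{\log N})$, and it requires symmetric biases with bounded density and light tails. We close this gap. For arbitrary independent symmetric biases, $d\ge3$ and every $p\in[1,\infty]$, the $\ell_p$ Lipschitz constant has order $d^{\max\{1/2,1-1/p\}}\sqrt{\log(eL)}$ as soon as $N\gtrsim dL\log(eL)$. This width condition is new even without biases. We also prove an upper bound that holds at every width and is subexponential in the depth. The proof extends to deep networks a chaining argument that Abdalla, Balan and Chen \cite{ABC} used for one-bit measurements. The extension rests on an exact identity for sums over activation regions. The identity also shows that a wide deep network has, on average, almost exactly as many activation regions as a shallow network with the same number of neurons.
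\end{abstract}

\section{Introduction}
We study the function $\Phi:\R^d\to\R$ defined by
\begin{equation}\label{net}
h_0(x)=x,\qquad z_\ell(x)=W_\ell h_{\ell-1}(x)+b_\ell,\qquad h_\ell(x)=(z_\ell(x))_+,\qquad \Phi(x)=g^\top h_L(x),
\end{equation}
where $\ell\in[L]:=\{1,\dots,L\}$ and $(\cdot)_+$ is the coordinatewise positive part. Its worst-case sensitivity to perturbations of the input is measured by
\[
\Lip_p(\Phi):=\sup_{x\ne y}\frac{|\Phi(x)-\Phi(y)|}{\|x-y\|_p},\qquad p\in[1,\infty].
\]
Training starts from random parameters, so the size of this quantity for a random network is a basic question. It arises in the analysis of training \cite{BGW} and is closely tied to adversarial examples \cite{BBC}.

The gradient of $\Phi$ at a fixed input is well understood \cite{HN}. The Lipschitz constant is a supremum over all inputs, including those chosen with knowledge of the weights. It is harder to control because the gradient is discontinuous: it jumps whenever a neuron switches on or off.

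\subsection{Random Networks and Prior Guarantees}
\begin{assumption}\label{ass}
The matrices $W_1\in\R^{N\times d}$ and $W_2,\dots,W_L\in\R^{N\times N}$ have $N(0,2/N)$ entries, and $g\sim N(0,I_N)$. Each coordinate of $b_1,\dots,b_L\in\R^N$ has a distribution that is symmetric about zero. All these entries are independent.
\end{assumption}

The biases may have different laws, atoms or heavy tails, and their laws may depend on $(d,N,L)$. Zero biases are a special case.

The letters $C,c,C_i,c_i$ stand for positive universal constants. The relation $A\lesssim B$ means $A\le CB$, and $A\asymp B$ means $A\lesssim B\lesssim A$. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, and $\|X\|_{L^q}=(\E|X|^q)^{1/q}$. Set
\[
H:=d\log(eL),\qquad \kappa_p:=d^{\max\{0,1/2-1/p\}}.
\]
Comparison of norms gives $\Lip_p(\Phi)\le\kappa_p\Lip_2(\Phi)$.

Geuchen, St\"oger, Telaar and Voigtlaender \cite{GSTV} showed that $\Lip_2(\Phi)\asymp\sqrt d$ with high probability when $L=1$. For deeper networks with $N\gtrsim d$, they obtained the upper bound $C^L\sqrt{Ld\log(eN/d)}$. For zero biases and $N\gtrsim d^4L$ up to logarithms, Buchanan, Gilboa and Wright \cite{BGW} obtained $\sqrt{d\log N}$. The strongest results we know are those in the 2026 revision of \cite{DFGSV}.

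\begin{theorem}[Zero biases; {\cite[Section 1.1]{DFGSV}}]\label{prior1}
If all biases vanish and $N\gtrsim dL^6\log(eL)$, then $\Lip_p(\Phi)\asymp\kappa_p\sqrt H$ with high probability.
\end{theorem}

\begin{theorem}[Nonzero biases; {\cite[Section 1.2]{DFGSV}}]\label{prior2}
Let the biases be drawn from a fixed symmetric sub-exponential law with bounded density. For sufficiently wide networks, with high probability,
\begin{equation}\label{gap}
\kappa_p\sqrt{d\log(eL)}\lesssim\Lip_p(\Phi)\lesssim\kappa_p\sqrt d\,\big(\sqrt L+\sqrt{\log N}\big).
\end{equation}
\end{theorem}

\subsection{A Gap under Nonzero Biases}
The two sides of \eqref{gap} differ in two ways. The depth enters through $\log(eL)$ on the left and through $L$ on the right. Moreover, the right side diverges with $N$, so it does not show that the Lipschitz constant stays bounded when a network of fixed depth is widened.

The upper bound is proved by comparing $\Phi$ with its zero-bias version outside a large ball. The radius of this ball contains a factor $3^L$, and the inside of the ball is treated using the density of the biases. This accounts for both the loss and the assumptions.

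A separate question concerns the width. Theorem \ref{prior1} needs $N/d$ to exceed the sixth power of the depth. When $N$ is comparable to $d$, the available bound from \cite{GSTV} is exponential in $L$.

\subsection{Our Contributions}
We show that the lower bound in \eqref{gap} is the true order, and that far narrower networks already obey it.

\begin{theorem}[Informal version of Theorem \ref{main} and Corollary \ref{allwidth}]
Under Assumption \ref{ass}, if $d\ge3$ and $N\gtrsim dL\log(eL)$, then $\Lip_p(\Phi)\asymp\kappa_p\sqrt{d\log(eL)}$ in expectation and with high probability. At every width, $\E\Lip_2(\Phi)\lesssim\sqrt d\,\exp(C\sqrt{L\log(eL)})$.
\end{theorem}

Our starting point is the treatment of the sign link by Abdalla, Balan and Chen \cite[Theorem 2.9 and Appendix C]{ABC}. To bound $\sum_i\varepsilon_i\sign(a_i^\top x)a_i^\top u$ uniformly in $(x,u)$, they condition on the Gaussian vectors $a_i$. They cover $u$ in the Euclidean metric and cover the sign pattern of $x$ in an empirical metric, using VC theory. Dudley's inequality then gives a bound with no logarithm of the sample size. The derivative of a shallow network is a process of the same kind, and VC entropy was used for it earlier in \cite{GSTV}.

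In a deep network the signs no longer come from half-spaces of $\R^d$. The number of sign patterns can be exponential in $dL$ \cite{MPCB}, so worst-case counting is too weak. We replace it by an identity which shows that, on average, the patterns can still be counted by hyperplane arrangements.

\begin{theorem}[Informal version of Theorem \ref{regions}]
Under Assumption \ref{ass} with atomless biases and $N\ge4d$, the expected number of activation regions in $\R^d$ equals $\sum_{j\le d}\binom{NL}{j}$, up to a relative error of at most $Le^{-N/8}$.
\end{theorem}

\paragraph{Outline.} Section \ref{sec:main} states the results. Section \ref{sec:regions} proves the counting identity and its first consequences. Sections \ref{sec:upper} and \ref{sec:lower} prove the sharp upper and lower bounds, and Section \ref{sec:disc} discusses their scope. The appendices contain a one-layer estimate and the standard tools we use.

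\section{Main Results}\label{sec:main}
\subsection{The Lipschitz Constant with Symmetric Biases}
\begin{theorem}[Sharp bounds]\label{main}
There are universal constants $C,c>0$ for which the following statements hold under Assumption \ref{ass}, for every $p\in[1,\infty]$.
\begin{itemize}
\item[(i)] If $N\ge dL\log(eL)$, then $\|\Lip_p(\Phi)\|_{L^H}\le C\kappa_p\sqrt H$. In particular, $\E\Lip_p(\Phi)\le C\kappa_p\sqrt H$, and $\Lip_p(\Phi)\le eC\kappa_p\sqrt H$ with probability at least $1-e^{-H}$.
\item[(ii)] If $d\ge3$ and $N\ge CdL\log(eL)$, then $\E\Lip_p(\Phi)\ge c\kappa_p\sqrt H$, and $\Lip_p(\Phi)\ge c\kappa_p\sqrt H$ with probability at least $1-2e^{-cH}$.
\end{itemize}
\end{theorem}

\begin{proof}[Overview of the proof]
Lemma \ref{symmetry} turns a sum over activation regions into an expectation for a linear network with independent masks. This gives the bound $\sqrt{d\log(eNL/d)}$, which is already sharp when $N/d$ is at most polynomial in $L$. For wider networks we use chaining. We cover the activation patterns in the Hamming metric, and show that the Jacobian is H\"older continuous in that metric up to a negligible error. The biases can act at any distance from the origin, and we handle this by applying the counting identity along lines. For (ii), we find $(eL)^{d-2}$ inputs at which the derivatives of $h_L$ in a fixed direction are well separated. The full proofs are in Sections \ref{sec:upper} and \ref{sec:lower}.
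\end{proof}

\begin{remark}
Part (ii) uses no property of the biases. In part (i), symmetry cannot simply be dropped. Sufficiently large positive biases activate every neuron near the origin with high probability. The gradient there is $W_1^\top\cdots W_L^\top g$, whose norm is typically of order $2^{L/2}\sqrt d$ when $N\gtrsim L$.
\end{remark}

\subsection{The Role of the Width}
\begin{corollary}[All widths]\label{allwidth}
Under Assumption \ref{ass}, for all $d,N,L\ge1$ and $p\in[1,\infty]$,
\[
\E\Lip_p(\Phi)\lesssim\kappa_p\sqrt{d\log(eL)}\,\exp\bigg(C\sqrt{\frac{\min\{d,N\}\,L\log(eL)}{N}}\bigg).
\]
\end{corollary}

For the hidden representation $h_L:\R^d\to\R^N$, our width condition is optimal up to the factor $\log(eL)$. Write $\Lip(h_L)$ for its Euclidean Lipschitz constant.

\begin{proposition}\label{hidden}
Under Assumption \ref{ass}, $\E\Lip(h_L)^4\ge1+2dL/N$. If $N\ge dL\log(eL)$, then $\E\Lip(h_L)^4\le C$.
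\end{proposition}

Both statements are proved at the end of Section \ref{sec:upper}.

\subsection{Counting the Activation Regions}
Let $M=NL$ be the number of neurons. For $\sigma=(\sigma_1,\dots,\sigma_L)\in(\{0,1\}^N)^L$, the activation region with pattern $\sigma$ is
\[
\calC_\sigma:=\{x\in\R^d:(2\sigma_{\ell,i}-1)z_{\ell,i}(x)>0\text{ for all }\ell,i\}.
\]
Let $R$ be the number of nonempty regions, and put $\mathsf S(M,d):=\sum_{j=0}^d\binom Mj$. This is the number of regions cut out by $M$ hyperplanes in general position in $\R^d$.

\begin{theorem}[Expected number of regions]\label{regions}
Under Assumption \ref{ass}, $\E R\le\mathsf S(M,d)$. If the biases are atomless and $N\ge4d$, then also
\[
\E R\ge\big(1-(L-1)e^{-N/8}\big)\,\mathsf S(M,d).
\]
\end{theorem}

\begin{remark}
Hanin and Rolnick \cite{HR} bounded the expected number of regions per unit volume by $(TM)^d/d!$, where $T$ depends on the bias density and on gradient moments. They found experimentally that this dependence on $M$ is accurate. Theorem \ref{regions} counts the regions in all of $\R^d$, has no factor $T^d$, and includes a matching lower bound.
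\end{remark}

\section{Proof of Theorem \ref{regions} and a Moment Bound}\label{sec:regions}
Fix a pattern $\sigma$ and let $D^\sigma_\ell=\diag(\sigma_\ell)$. Replacing each ReLU by the corresponding mask gives the affine network
\[
h^\sigma_0(x)=x,\qquad z^\sigma_\ell(x)=W_\ell h^\sigma_{\ell-1}(x)+b_\ell,\qquad h_\ell^\sigma(x)=D^\sigma_\ell z_\ell^\sigma(x).
\]
Its Jacobians are $J^\sigma_\ell=D^\sigma_\ell W_\ell\cdots D^\sigma_1W_1$, with $J_0^\sigma=I_d$. Write $z^\sigma(x)\in\R^M$ for the vector of all its preactivations. Induction on the layer shows that
\[
\calC_\sigma=\{x:\sign z^\sigma(x)=2\sigma-1\},
\]
where $\sign0=0$, and that the two networks agree on this set. In particular, $\calC_\sigma$ is open and convex.

Let $r_\sigma$ be the number of vectors in $\{\pm1\}^M$ of the form $\sign z^\sigma(x)$. The affine map $z^\sigma$ depends on $x$ only through $W_1x$. Lemma \ref{arr} therefore gives
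\begin{equation}\label{Lambda}
r_\sigma\le\mathsf S(M,k)\le e^{\Lambda},\qquad k:=\min\{d,N\},\quad\Lambda:=k\log(eNL/k).
\end{equation}

For $s=(s_1,\dots,s_L)\in\{\pm1\}^M$, put $S_\ell=\diag(s_\ell)$ and $S_0=I_d$, and transform the parameters by
\begin{equation}\label{flip}
W_\ell\mapsto S_\ell W_\ell S_{\ell-1},\qquad b_\ell\mapsto S_\ell b_\ell,\qquad g\mapsto S_Lg.
\end{equation}
Call a function of the parameters \emph{invariant} if it is unchanged by all these transformations. They send $z_\ell^\sigma$ to $S_\ell z^\sigma_\ell$ and $J_\ell^\sigma$ to $S_\ell J_\ell^\sigma$. Hence $\|J^\sigma_\ell\|$ and $(J^\sigma_L)^\top g$ are invariant.

\begin{lemma}[Counting identity]\label{symmetry}
For each $\sigma$, let $F_\sigma\ge0$ be invariant. Let $\delta$ be uniform on $\{0,1\}^M$ and independent of the parameters. Under Assumption \ref{ass},
\begin{equation}\label{sumcells}
\E\sum_\sigma\one\{\calC_\sigma\ne\varnothing\}F_\sigma=\E[r_\delta F_\delta].
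\end{equation}
For a fixed $x\in\R^d$,
\begin{equation}\label{onepoint}
\E\sum_\sigma\one\{x\in\calC_\sigma\}F_\sigma=\E\big[\one\{z^\delta(x)\text{ has no zero entry}\}F_\delta\big].
\end{equation}
\end{lemma}

\begin{proof}
Fix $\sigma$. Each transformation \eqref{flip} preserves the law of the parameters and the value of $F_\sigma$. The transformed network has a nonempty region with pattern $\sigma$ exactly when the coordinatewise product of $s$ and $2\sigma-1$ equals $\sign z^\sigma(x)$ for some $x$. This happens for exactly $r_\sigma$ choices of $s$. Averaging over $s$ gives
\[
\E[\one\{\calC_\sigma\neq\varnothing\}F_\sigma]=2^{-M}\E[r_\sigma F_\sigma],
\]
and summing over $\sigma$ proves \eqref{sumcells}. For a fixed $x$, exactly one $s$ works if $z^\sigma(x)$ has no zero entry, and none works otherwise. This proves \eqref{onepoint}.
\end{proof}

Averaging over sign changes is the classical argument of Wendel \cite{Wendel}; see also Cover \cite{Cover}. The one-point statement \eqref{onepoint} is the known description of the Jacobian by independent masks \cite{HN}. What we need in addition is \eqref{sumcells}, which treats all inputs at once.

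\begin{proof}[Proof of Theorem \ref{regions}]
Taking $F_\sigma=1$ gives $\E R=\E r_\delta$, so the upper bound follows from \eqref{Lambda}.

Now let the biases be atomless, and fix $\sigma$ with at least $d$ ones in each of its first $L-1$ layers. By induction, $J_\ell^\sigma$ has rank $d$ almost surely for every $\ell<L$. Order the neurons layer by layer. Given the parameters of all preceding neurons, the gradient of $z^\sigma_{\ell,i}$ has a density on $\R^d$. Given also the weights of this neuron, its constant term is atomless. Thus, almost surely, any $d$ of the $M$ hyperplanes have independent normals and no $d+1$ of them meet. Lemma \ref{arr} gives $r_\sigma=\mathsf S(M,d)$. Finally, by Hoeffding's inequality, a given layer of $\delta$ has fewer than $d\le N/4$ ones with probability at most $e^{-N/8}$.
\end{proof}

\begin{lemma}[Independent masks]\label{masks}
Let $Y_1,Y_2,\dots$ be independent copies of $Y=\frac2N\sum_{i=1}^N\epsilon_i\gamma_i^2$, where the $\epsilon_i$ are Bernoulli$(1/2)$, the $\gamma_i$ are $N(0,1)$, and all are independent. Put $\xi_\ell=(Y_1\cdots Y_\ell)^{1/2}$. For a fixed unit vector $u$, $|J^\delta_\ell u|$ has the law of $\xi_\ell$. Also, $(J_L^\delta)^\top g$ has the law of $\xi_L\gamma$, with $\gamma\sim N(0,I_d)$ independent of $\xi_L$. Moreover,
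\[
\E\xi_\ell^2=1,\qquad\|\xi_\ell\|_{L^q}\le\exp(Cq\ell/N)\quad(q\ge2).
\]
\end{lemma}

\begin{proof}
The statements about laws follow from rotation invariance, applied one matrix at a time. Clearly $\E Y=1$. For $1\le t\le cN$, the moment generating function bound for sub-exponential sums gives
\[
\E Y^t\le\E e^{t(Y-1)}\le e^{Ct^2/N}.
\]
For $t>cN$, we have $\|Y\|_{L^t}\le\frac2N\|\chi_N^2\|_{L^t}\le Ct/N\le e^{Ct/N}$. Take $t=q/2$ and use independence.
\end{proof}

\paragraph{Reduction to atomless biases.}
To bound moments of Lipschitz constants from above, we may assume that the biases are atomless. Indeed, add independent $N(0,\varepsilon^2)$ variables to them and let $\varepsilon\to0$. Lipschitz constants are lower semicontinuous under pointwise convergence, so Fatou's lemma transfers the bounds.

With atomless biases, almost surely $z^\sigma_{\ell,i}(0)\ne0$ for all $\sigma,\ell,i$. Call $x$ \emph{regular} if it lies in some region, and write $\sigma(x)$ for its pattern. Every other point is a zero of some $z^\sigma_{\ell,i}$. The nonregular points therefore lie in finitely many hyperplanes, none of which contains the origin. By continuity,
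\begin{equation}\label{lipmax}
\Lip_2(\Phi)=\max_{\calC_\sigma\ne\varnothing}|(J_L^\sigma)^\top g|,\qquad\Lip(h_\ell)=\max_{\calC_\sigma\ne\varnothing}\|J_\ell^\sigma\|.
\end{equation}

\begin{lemma}[Moment bound]\label{moment}
Under Assumption \ref{ass}, $\|\Lip_2(\Phi)\|_{L^2}\le\sqrt d\,e^{\Lambda/2}$. For every $q\ge2$,
\begin{align*}
\|\Lip_2(\Phi)\|_{L^q}&\lesssim\sqrt{d+q}\,\exp\Big(\frac\Lambda q+\frac{CqL}N\Big),\\
\|\Lip(h_L)\|_{L^q}&\le2\exp\Big(\frac{\Lambda+2d}q+\frac{CqL}N\Big).
\end{align*}
\end{lemma}

\begin{proof}
Bound the $q$th power of each maximum in \eqref{lipmax} by a sum, and apply \eqref{sumcells} and \eqref{Lambda}. By Lemma \ref{masks},
\[
\E\Lip_2(\Phi)^q\le e^\Lambda\,\E|\gamma|^q\,\E\xi_L^q,\qquad
\E\Lip(h_L)^q\le e^\Lambda\,\E\|J^\delta_L\|^q\le e^\Lambda2^q5^d\,\E\xi_L^q.
\]
The last step uses a $1/2$-net of the unit sphere with at most $5^d$ points. Now use $\E|\gamma|^2=d$ and $\|\,|\gamma|\,\|_{L^q}\lesssim\sqrt{d+q}$.
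\end{proof}

\section{Proof of Theorem \ref{main}(i)}\label{sec:upper}
It suffices to treat $p=2$ and atomless biases. Put $K=N/d$, so that $K\ge L\log(eL)$ and $\Lambda=d\log(eKL)\ge H$. The function $K\mapsto\log(eKL)/K$ decreases on $[1,\infty)$, and $\log(eL)\le L$. Hence $\Lambda L/N\le3$, and Lemma \ref{moment} gives
\begin{equation}\label{crude}
\|\Lip_2(\Phi)\|_{L^{2\Lambda}}\lesssim\sqrt\Lambda.
\end{equation}
Let $K_0$ be a large universal constant. If $K<K_0L^{24}$, then $\Lambda\lesssim H$ and \eqref{crude} proves the claim. We therefore assume, until the end of the proof of part (i), that
\begin{equation}\label{wide}
K\ge K_0L^{24}.
\end{equation}

The following estimate for a single layer is proved in Appendix \ref{app:layer}.

\begin{lemma}[One layer]\label{layer}
Let $W\in\R^{N\times n}$ have i.i.d.\ $N(0,2/N)$ entries, and let $b\in\R^N$ be independent of $W$ with independent symmetric coordinates. Write $D(h)=\diag(\one\{Wh+b>0\})$. Let $1\le t\le cN$, let $V\subset\R^n$ be a fixed subspace of dimension at most $t$, and let $\eta\ge C\sqrt{t/N}\log(N/t)$. With probability at least $1-2e^{-t}$, for all $h,h',u\in V$ and $I\subset[N]$:
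\begin{itemize}
\item[(a)] $|D(h)Wu|^2\le(1+\eta)|u|^2$;
\item[(b)] $\sum_{i\in I}(Wu)_i^2\le(8\sqrt{|I|/N}+\eta)|u|^2$;
\item[(c)] $|(Wh+b)_+|^2\ge(1-\eta)|h|^2$;
\item[(d)] if $h\neq0$, then $D(h)$ and $D(h')$ differ in at most $(2\sqrt{|h-h'|/|h|}+\eta)N$ entries.
\end{itemize}
\end{lemma}

Set $\eta:=K^{-1/3}$. Let $\Sigma_\ell$ be the set of patterns of nonempty regions of the network formed by the first $\ell$ layers, with $\Sigma_0$ a singleton. On $\Sigma_L$ we use the empirical metric
\[
\rho(\sigma,\tau):=\max_{\ell\in[L]}\frac1N\#\{i:\sigma_{\ell,i}\ne\tau_{\ell,i}\}.
\]

\begin{lemma}[From inputs to patterns to Jacobians]\label{holder}
Under \eqref{wide}, there is an event $\calE$ that depends only on the hidden layers, has $\Prob(\calE^c)\le3e^{-\Lambda}$, and on which the following hold. We have $|\Sigma_L|\le e^{3\Lambda}$. For all $\sigma,\tau\in\Sigma_L$,
\begin{equation}\label{Jholder}
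\|J_L^\sigma\|\le2,\qquad\|J^\sigma_L-J^\tau_L\|\le12L\big(\rho(\sigma,\tau)^{1/4}+\eta^{1/2}\big).
\end{equation}
For all regular $x,y$ with $x\neq0$,
\begin{equation}\label{angular}
\rho(\sigma(x),\sigma(y))\le4\sqrt{|x-y|/|x|}+\eta.
\end{equation}
\end{lemma}

\begin{proof}
By Theorem \ref{regions} and Markov's inequality, $\Prob(|\Sigma_\ell|>e^{3\Lambda})\le e^{-2\Lambda}$ for each $\ell\in[L]$.

Condition on the first $\ell-1$ layers. For $\sigma\in\Sigma_{\ell-1}$, let $V_\sigma$ be the span of $h_{\ell-1}^\sigma(0)$ and the columns of $J^\sigma_{\ell-1}$. Apply Lemma \ref{layer} to layer $\ell$ with $t=8\Lambda$, for each of the subspaces $V_\sigma+V_\tau$. They have dimension at most $2d+2\le t$. Our value of $\eta$ is admissible because $t/N\le16(\log K)/K$ and $K\ge K_0$.

Let $\calE$ be the event that $|\Sigma_\ell|\le e^{3\Lambda}$ for all $\ell$ and that all these applications succeed. Since $L\le e^\Lambda$,
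\[
\Prob(\calE^c)\le L\big(e^{-2\Lambda}+2e^{6\Lambda}e^{-8\Lambda}\big)\le3e^{-\Lambda}.
\]

Work on $\calE$, and note that $\eta L\le1/2$. Iterating (a) gives $\|J_\ell^\sigma\|\le(1+\eta)^{L/2}\le2$ for all $\sigma\in\Sigma_L$. By \eqref{lipmax}, each $h_\ell$ is $2$-Lipschitz. Iterating (c) gives $|h_\ell(x)|\ge|x|/2$ for regular $x$. Now (d), with $h=h_{\ell-1}(x)$ and $h'=h_{\ell-1}(y)$, proves \eqref{angular}.

For the remaining bound, write
\[
J^\sigma_\ell-J^\tau_\ell=D^\sigma_\ell W_\ell(J^\sigma_{\ell-1}-J^\tau_{\ell-1})+(D^\sigma_\ell-D_\ell^\tau)W_\ell J^\tau_{\ell-1}.
\]
Applying (a) to the first term and (b) to the second gives
\[
\|J^\sigma_\ell-J^\tau_\ell\|\le\sqrt{1+\eta}\,\|J^\sigma_{\ell-1}-J^\tau_{\ell-1}\|+2\big(8\rho(\sigma,\tau)^{1/2}+\eta\big)^{1/2}.
\]
Iteration yields \eqref{Jholder}.
\end{proof}

Inequality \eqref{angular} does not compare inputs of very different norms. The next lemma handles all norms at once, by counting sign changes along lines.

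\begin{lemma}[Covering the patterns]\label{cover}
There is a random variable $Z\ge1$, depending only on the hidden layers and with $\E Z\le2$, such that the following holds on $\calE$. For every $r=2^{-j}\ge\eta$ with $j\ge1$, the space $(\Sigma_L,\rho)$ has a $6r$-net of size at most $Z(3L/r)^{4d}$.
\end{lemma}

\begin{proof}
Fix a unit vector $u$. Only finitely many points of the line $\R u$ are nonregular. Almost surely, at most one preactivation vanishes at each of them. To see this, fix $\sigma$ and two neurons, the second in the same layer as the first or in a later one. The first affine preactivation has at most one zero on the line. This zero does not depend on the bias of the second neuron, and that bias is atomless.

Consequently, the regions that meet $\R u$ form a sequence in which consecutive patterns differ in one neuron. The restriction of the network to this line satisfies Assumption \ref{ass} with input dimension one. By Theorem \ref{regions}, the sequence has expected length at most $NL+1$.

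Given $r=2^{-j}$, keep the first pattern of the sequence and every $\lceil rN\rceil$th pattern after it. Each pattern on the line is within $\rho$-distance $r$ of a kept one. The expected number kept is at most $1+(NL+1)/(rN)\le3L/r$.

Do this for each $u$ in a fixed $r^2/2$-net of the unit sphere of size at most $(6/r^2)^d$. The total number $n_j$ of kept patterns satisfies $\E n_j\le(3L/r)^{3d}$. Define
\[
Z:=1+\sum_{j\ge1}2^{-j}\,n_j\,(3L2^j)^{-3d}.
\]
Then $\E Z\le2$ and $n_j\le Z(3L/r)^{4d}$.

Finally, take $\sigma\in\Sigma_L$ and a nonzero $x\in\calC_\sigma$. One of our lines contains a regular point $y$ with $|x-y|\le r^2|x|$. By \eqref{angular}, $\sigma$ is within $4r+\eta+r\le6r$ of a kept pattern.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{main}(i)]
Condition on hidden layers in $\calE$. By \eqref{lipmax},
\[
\Lip_2(\Phi)=\sup_{v\in T}g^\top v,\qquad T:=\{J_L^\sigma u:\sigma\in\Sigma_L,\ |u|\le1\},
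\]
and $T$ lies in the ball of radius $2$. As in \cite{ABC}, we cover the pattern and the direction separately, using
\[
|J_L^\sigma u-J_L^\tau u'|\le\|J_L^\sigma-J_L^\tau\|+2|u-u'|.
\]

Let $\varepsilon_0=100L\eta^{1/4}$. By \eqref{wide}, $\varepsilon_0\le100K^{-1/24}\le1$. For $\varepsilon\in[\varepsilon_0,2]$, take the largest $r=2^{-j}$ with $36Lr^{1/4}\le\varepsilon/2$. Then $r\ge\eta$. By \eqref{Jholder}, patterns at distance at most $6r$ have Jacobians at distance at most $\varepsilon/2$. Combine Lemma \ref{cover} with an $\varepsilon/4$-net of the unit ball. The Euclidean covering numbers of $T$ then satisfy
\[
\log\calN(T,\varepsilon)\lesssim d\log(4eL/\varepsilon)+\log Z.
\]
For $\varepsilon<\varepsilon_0$ we keep every pattern, which gives $\log\calN(T,\varepsilon)\lesssim\Lambda+d\log(4e/\varepsilon)$. Dudley's inequality (Lemma \ref{gauss}) yields
\[
\E_g\Lip_2(\Phi)\lesssim\sqrt H+\sqrt{\log Z}+\varepsilon_0\sqrt\Lambda\lesssim\sqrt H+\sqrt{\log Z},
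\]
since $\varepsilon_0\sqrt\Lambda\lesssim K^{-1/24}\sqrt{d\log K}\lesssim\sqrt d$.

By Gaussian concentration, the conditional $L^H$ norm obeys the same bound. Also $\Prob(\log Z>t)\le2e^{-t}$, so $\|\sqrt{\log Z}\|_{L^H}\lesssim\sqrt H$. Hence $\|\Lip_2(\Phi)\one_\calE\|_{L^H}\lesssim\sqrt H$. On the complement, Cauchy--Schwarz and \eqref{crude} give
\[
\|\Lip_2(\Phi)\one_{\calE^c}\|_{L^H}\le\|\Lip_2(\Phi)\|_{L^{2H}}\,\Prob(\calE^c)^{1/(2H)}\lesssim\sqrt\Lambda\,e^{-\Lambda/(2H)}\le\sqrt H.
\]
This proves the moment bound. The tail bound follows from Markov's inequality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{allwidth}]
By Theorem \ref{main}(i), we may assume $N<dL\log(eL)$. Then $\Lambda\le3\min\{d,N\}\log(eL)$. Put $\alpha=\sqrt{\Lambda L/N}$ and use Lemma \ref{moment} as follows. If $\alpha\le1$, take $q=2\Lambda$. If $1<\alpha\le\Lambda/2$, take $q=\Lambda/\alpha$. If $\alpha>\Lambda/2$, use the bound $\sqrt d\,e^{\Lambda/2}$. In each case $\E\Lip_2(\Phi)\lesssim\sqrt{d+\Lambda}\,e^{C\alpha}$, which implies the claim.
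\end{proof}

\begin{proof}[Proof of Proposition \ref{hidden}]
If $N\ge dL\log(eL)$, then $\Lambda L/N\le3$, and the upper bound is Lemma \ref{moment} with $q=4\Lambda$.

For the lower bound, fix $x\ne0$. If no layer of $\delta$ is identically zero, then $z^\delta(x)$ almost surely has no zero entry. Otherwise $J_L^\delta=0$. Thus \eqref{onepoint} gives
\[
\E\Lip(h_L)^4\ge\E\|J_L^\delta\|^4\ge d^{-1}\E\tr(\Gamma_L^2),\qquad\Gamma_\ell:=(J_\ell^\delta)^\top J_\ell^\delta.
\]
Given $\Gamma_{\ell-1}$, we can write $\Gamma_\ell=\frac2N\sum_i\delta_{\ell,i}y_iy_i^\top$ with independent $y_i\sim N(0,\Gamma_{\ell-1})$. It follows that $\E\tr\Gamma_\ell=d$ and
\[
\E\tr(\Gamma_\ell^2)=\Big(1+\frac3N\Big)\E\tr(\Gamma_{\ell-1}^2)+\frac2N\E(\tr\Gamma_{\ell-1})^2\ge\E\tr(\Gamma_{\ell-1}^2)+\frac{2d^2}N.
\]
Sum over $\ell$, starting from $\Gamma_0=I_d$.
\end{proof}

\section{Proof of Theorem \ref{main}(ii)}\label{sec:lower}
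Two steps are taken from \cite{DFGSV}: the reduction to zero biases, and the use of Sudakov's inequality in a fixed direction. As $t\to\infty$, the function $x\mapsto\Phi(tx)/t$ converges pointwise to the network with the same weights and zero biases. Removing the biases therefore cannot increase $\Lip_p$, and we set them to zero in this section.

Write $D_\ell(x)=\diag(\one\{z_\ell(x)>0\})$ and $J_\ell(x)=D_\ell(x)W_\ell\cdots D_1(x)W_1$. The improved width condition comes from the exponent $N/L$ in the following lemma.

\begin{lemma}[Separation of derivatives]\label{sep}
Let $N\ge CL$. Let $\nu,x,y$ be fixed unit vectors with $x,y\perp\nu$ and $\sin\angle(x,y)\ge1/(10L)$. With probability at least $1-CL^2e^{-cN/L}$, both $x$ and $y$ lie in activation regions, and
\[
|J_L(x)\nu|\le2,\qquad|J_L(y)\nu|\le2,\qquad|J_L(x)\nu-J_L(y)\nu|\ge1/20.
\]
\end{lemma}

\begin{proof}
Set $\alpha=10^{-4}$. Call an event \emph{likely} if it fails with probability at most $CL^2e^{-cN/L}$. Let $\calF_\ell$ be generated by $W_1,\dots,W_\ell$, and write
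\[
h_\ell=h_\ell(x),\quad h_\ell'=h_\ell(y),\quad v_\ell=J_\ell(x)\nu,\quad v'_\ell=J_\ell(y)\nu,\quad\theta_\ell=\angle(h_\ell,h'_\ell).
\]
For a standard Gaussian vector $a$ and nonzero $h,h'$ at angle $\theta$, integration in polar coordinates gives the known formula \cite{HV}
\begin{equation}\label{wedge}
2\,\E\big[\one\{a^\top h>0,\ a^\top h'>0\}aa^\top\big]=\Big(1-\frac\theta\pi\Big)I+\frac{\sin\theta}\pi Q.
\end{equation}
Here $Q$ acts on the span of $h,h'$ as the reflection that exchanges their directions, and it vanishes on the orthogonal complement. For $\theta\in\{0,\pi\}$ we take $Q=0$. In all cases $\|Q\|\le1$ and $\tr Q=0$.

\paragraph{The norms stay close to one.}
Let $\tau$ be the first $\ell$ at which one of $|h_\ell|^2,|h'_\ell|^2,|v_\ell|^2,|v'_\ell|^2$ leaves $[1/2,2]$. By \eqref{wedge} with $\theta=0$, these four sequences, stopped at $\tau$, are martingales. Their increments satisfy the hypothesis of Lemma \ref{mart}. It is therefore likely that
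\begin{equation}\label{norms}
|h_\ell|^2,\ |h'_\ell|^2,\ |v_\ell|^2,\ |v'_\ell|^2\in[1-\alpha,1+\alpha]\qquad(0\le\ell\le L).
\end{equation}
On this event $\tau>L$, and almost surely no preactivation vanishes at $x$ or $y$.

\paragraph{The derivatives stay almost orthogonal to the signals.}
Let $B_\ell(x)=D_\ell(x)W_\ell\cdots W_2D_1(x)$. We claim that the event
\begin{equation}\label{opnorm}
\|B_\ell(x)\|+\|B_\ell(y)\|\le C\sqrt L\qquad(\ell\in[L])
\end{equation}
is likely. We use the block argument of Allen-Zhu, Li and Song \cite{ALS}. For fixed masks the operator norm is invariant. By \eqref{onepoint} and the previous step, it is enough to treat the matrix $B_\ell^\delta$ with independent masks.

For a fixed unit vector $u$, $|B_\ell^\delta u|$ is stochastically dominated by $\xi_{\ell-1}$. Lemma \ref{masks} with $q=cN/L$ gives $\Prob(|B^\delta_\ell u|>2)\le e^{-c_1N/L}$. Split the columns into $O(L)$ blocks of size at most $c_1N/(4L)$. By a $1/2$-net argument, each block has norm at most $4$, except with probability $e^{-c_1N/(2L)}$. The squared norm of a matrix is at most the sum of the squared norms of its column blocks. A union bound over blocks and layers proves the claim.

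Let $P_\ell$ be the orthogonal projection onto the span of $h_\ell,h'_\ell$. Since $x,y\perp\nu$, the vector $W_1\nu\sim N(0,2I_N/N)$ is independent of the family of all $P_\ell$, $B_\ell(x)$ and $B_\ell(y)$. Condition on this family and assume \eqref{opnorm}. Then $P_\ell v_\ell=P_\ell B_\ell(x)W_1\nu$ is a centered Gaussian vector of dimension at most two, with covariance of norm $O(L/N)$. The same holds for $P_\ell v'_\ell$, and $P_0\nu=0$. It is therefore likely that
\begin{equation}\label{orth}
|P_\ell v_\ell|\le\alpha,\qquad|P_\ell v'_\ell|\le\alpha\qquad(0\le\ell\le L).
\end{equation}

\paragraph{The angles have a large sum.}
Let $A_\ell=|h_\ell|^2|h'_\ell|^2\sin^2\theta_\ell$ be the Gram determinant of $h_\ell,h'_\ell$. If $A_{\ell-1}>0$, let the columns of $U$ be an $\calF_{\ell-1}$-measurable orthonormal basis for the span of $h_{\ell-1},h'_{\ell-1}$, and define the $2\times2$ matrices
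\[
G_\ell=U^\top W_\ell^\top D_\ell(x)D_\ell(y)W_\ell U,\qquad\Delta_\ell=G_\ell-\E[G_\ell\mid\calF_{\ell-1}].
\]
Otherwise put $\Delta_\ell=0$. The Gram matrix of $h_\ell,h_\ell'$ dominates, in the semidefinite order, the contribution of the neurons that are active at both inputs. Hence $A_\ell\ge A_{\ell-1}\det G_\ell$ whenever $A_{\ell-1}>0$.

Apply Lemma \ref{mart} to each entry of each $\Delta_\ell$, and also to the sequence of traces. It is likely that
\[
\|\Delta_\ell\|\le\frac{\alpha}{\sqrt L},\qquad\Big|\sum_{j\le\ell}\tr\Delta_j\Big|\le\alpha\qquad(\ell\in[L]).
\]
We show that these bounds and \eqref{norms} imply
\begin{equation}\label{anglesum}
\sum_{\ell=0}^{L-1}\theta_\ell\ge\frac1{100}.
\end{equation}
Suppose not. If $A_{\ell-1}>0$, then \eqref{wedge} gives $\|G_\ell-I\|\le\theta_{\ell-1}+\alpha/\sqrt L\le1/2$. Since $\log(1+t)\ge t-t^2$ for $|t|\le1/2$,
\[
\log\det G_\ell\ge\tr(G_\ell-I)-2\|G_\ell-I\|^2\ge\tr\Delta_\ell-\theta_{\ell-1}-\frac{4\alpha^2}L.
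\]
By induction, $A_\ell\ge A_0\exp(-\alpha-1/100-4\alpha^2)\ge A_0/2$ for every $\ell$. With \eqref{norms}, this gives $\theta_\ell\ge\frac12\sin\theta_0\ge1/(20L)$. The sum in \eqref{anglesum} is then at least $1/20$, a contradiction.

\paragraph{The derivatives separate.}
Put $X_\ell=v_\ell^\top v_\ell'$ and $p_\ell=\theta_{\ell-1}/\pi\in[0,1]$, and define
\[
m_\ell=\sum_{j=1}^\ell\big(X_j-\E[X_j\mid\calF_{j-1}]\big)\one\{\tau\ge j\}.
\]
By Lemma \ref{mart}, it is likely that $\max_\ell|m_\ell|\le\alpha$. Work on the intersection of all the likely events above. Equations \eqref{wedge} and \eqref{orth} give
\[
X_\ell\le(1-p_\ell)X_{\ell-1}+p_\ell\alpha^2+m_\ell-m_{\ell-1}.
\]
Since $\alpha^2-m_{\ell-1}\le2\alpha$, this implies
\[
X_\ell-m_\ell-2\alpha\le(1-p_\ell)(X_{\ell-1}-m_{\ell-1}-2\alpha).
\]
Starting from $X_0=1$ and using \eqref{anglesum}, we obtain $X_L\le e^{-1/(100\pi)}+3\alpha$. Finally, by \eqref{norms},
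\[
|v_L-v_L'|^2\ge2\big(1-e^{-1/(100\pi)}\big)-8\alpha\ge\frac1{400}.\qedhere
\]
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{main}(ii)]
Take $\nu=e_1$ if $p\le2$, and $\nu=(1,\dots,1)/\sqrt d$ if $p>2$. Then $\|\nu\|_p=1/\kappa_p$.

By comparison of volumes, the unit ball of $\R^{d-2}$ contains $n=\lceil(eL)^{d-2}\rceil$ points $u_j$ at mutual distance at least $1/(eL)$. Identify $\nu^\perp$ with $\R^{d-1}$ and put $x_j=(1,u_j)/|(1,u_j)|$. For $i\ne j$,
\[
\sin\angle(x_i,x_j)\ge\frac{|u_i-u_j|}2\ge\frac1{10L}.
\]
Since $d\ge3$, we have $H/3\le\log n\le H$. The conclusion of Lemma \ref{sep} holds for all pairs except with probability $Ce^{2H}L^2e^{-cN/L}$. This is at most $e^{-H}$ when $N/(LH)$ exceeds a large constant.

Condition on hidden layers in this event. Each $x_j$ lies in an open region, so $g^\top J_L(x_j)\nu$ is the derivative of $\Phi$ at $x_j$ in the direction $\nu$. Hence
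\[
\Lip_p(\Phi)\ge\kappa_p\max_{j\le n}g^\top J_L(x_j)\nu.
\]
The vectors $J_L(x_j)\nu$ are $1/20$-separated and have norm at most $2$. By Lemma \ref{gauss}, the maximum has conditional mean at least $c\sqrt H$, and it exceeds half of this mean with conditional probability at least $1-e^{-cH}$. Both assertions follow.
\end{proof}

\section{Discussions}\label{sec:disc}
For $d\ge3$ and $N\gtrsim dL\log(eL)$, symmetric biases do not change the order of any $\ell_p$ Lipschitz constant of a random ReLU network. Their scale, tails and regularity play no role.

\paragraph{Other distributions.}
Lemma \ref{symmetry} uses only the invariance of the parameters under \eqref{flip}. The upper bound in Theorem \ref{regions} therefore holds for all independent symmetric weights and for unequal widths. The lower bound holds whenever these weights have densities. Our proof of Theorem \ref{main} does use Gaussian weights.

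\paragraph{What remains open.}
Proposition \ref{hidden} shows that $N\gtrsim dL$ is necessary for $\Lip(h_L)$ to have a bounded fourth moment. We do not prove a corresponding necessity for the scalar output, and we do not claim that the exponential factor in Corollary \ref{allwidth} is sharp. Our lower bound does not cover $d=2$. It cannot hold for $d=1$, since a zero-bias network on the line has only two slopes.

\appendix
\section{Proof of Lemma \ref{layer}}\label{app:layer}
Write the $i$th row of $(W,b)$ as $\sqrt{2/N}\,(a_i^\top,\beta_i)$, so that $a_i\sim N(0,I_n)$. Let $\widehat P$ be the empirical measure of the pairs $(a_i,\beta_i)$, and let $P=\E\widehat P$. Under $P$, the vector $a$ is standard Gaussian, and $\beta$ is symmetric and independent of $a$.

Let $\mathcal A$ consist of all Boolean combinations of three affine half-spaces in the variables $(\Pi_Va,\beta)$, where $\Pi_V$ projects onto $V$. Its VC dimension is $O(t)$. Put $\eta_0=C\sqrt{t/N}$, which is at most $1/e$ if $c$ is small. By Lemmas \ref{vc} and \ref{gauss}, with probability at least $1-2e^{-t}$,
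\[
\sup_{A\in\mathcal A}|\widehat P(A)-P(A)|\le\eta_0,\qquad\sup_{u\in V,\,|u|=1}\frac1N\sum_i(a_i^\top u)^2\le1+\eta_0.
\]
We work on this event and assume $|u|=1$. Set $\lambda=2\log(1/\eta_0)$. The hypothesis on $\eta$ ensures $\eta\ge(4\lambda+6)\eta_0$.

Since $P((a^\top u)^2>s)\le e^{-s/2}$, we have
\[
\frac1N\sum_i\min\{(a_i^\top u)^2,\lambda\}=\int_0^\lambda\widehat P\big((a^\top u)^2>s\big)\,ds\ge1-(\lambda+2)\eta_0.
\]
Subtracting this from the bound on the full sum gives
\begin{equation}\label{tail}
\frac1N\sum_i\big((a_i^\top u)^2-\lambda\big)_+\le(\lambda+3)\eta_0.
\end{equation}

\paragraph{Part (a).}
The symmetry $(a,\beta)\mapsto(-a,-\beta)$ gives
\[
P\big(a^\top h+\beta>0,\ (a^\top u)^2>s\big)\le\tfrac12P\big((a^\top u)^2>s\big).
\]
Pass to $\widehat P$, integrate over $s\in[0,\lambda]$, and add \eqref{tail}. This yields $|D(h)Wu|^2\le1+(4\lambda+6)\eta_0$.

\paragraph{Part (b).}
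By \eqref{tail} and the inequality $\min\{x,y\}\le\sqrt{xy}$,
\[
\frac1N\sum_{i\in I}(a_i^\top u)^2\le\int_0^\lambda\min\Big\{\frac{|I|}N,\,e^{-s/2}+\eta_0\Big\}ds+(\lambda+3)\eta_0\le4\sqrt{\frac{|I|}N}+(2\lambda+3)\eta_0.
\]
Multiply by two.

\paragraph{Part (c).}
We may assume $h\ne0$. Let $\gamma\sim N(0,1)$. Among intervals of a given length, the centered one has the largest Gaussian measure. Together with symmetry, this gives
\[
2P\big(a^\top h+\beta>|h|\sqrt s\big)=P\big(|a^\top h+\beta|>|h|\sqrt s\big)\ge\Prob(\gamma^2>s).
\]
Therefore
\[
\frac{|(Wh+b)_+|^2}{|h|^2}\ge2\int_0^\lambda\widehat P\big(a^\top h+\beta>|h|\sqrt s\big)\,ds\ge1-(2\lambda+2)\eta_0.
\]

\paragraph{Part (d).}
Let $r=|h-h'|/|h|$, which we may assume positive. The set of $(a,\beta)$ on which the two activations differ belongs to $\mathcal A$. On this set, $|a^\top h+\beta|\le|a^\top(h-h')|$. Its $P$-measure is thus at most
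\[
P\big(|a^\top h+\beta|\le\sqrt r\,|h|\big)+P\big(|a^\top(h-h')|>\sqrt r\,|h|\big)\le2\sqrt r,
\]
by the bound on the Gaussian density and Markov's inequality. Its empirical measure is at most $2\sqrt r+\eta_0$. \qed

\section{Technical Lemmas}
\begin{lemma}[Hyperplane arrangements; see \cite{Zas}]\label{arr}
A family of $M\ge k$ affine functions on $\R^k$ realizes at most $\mathsf S(M,k)\le(eM/k)^k$ sign vectors in $\{\pm1\}^M$. It realizes exactly $\mathsf S(M,k)$ if any $k$ of the gradients are linearly independent and no $k+1$ of the functions have a common zero.
\end{lemma}

\begin{lemma}[VC inequality; see {\cite[Section 8.3]{Ver}}]\label{vc}
Let $X_1,\dots,X_N$ be independent, and let $\mathcal A$ be a suitably measurable class of sets of VC dimension at most $v$. For $t\ge1$, with probability at least $1-e^{-t}$,
\[
\sup_{A\in\mathcal A}\Big|\frac1N\sum_{i=1}^N\big(\one_A(X_i)-\Prob(X_i\in A)\big)\Big|\le C\sqrt{\frac{v+t}N}.
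\]
\end{lemma}

The usual proof bounds the mean by symmetrization, the VC entropy bound and Dudley's inequality, and then applies the bounded differences inequality. None of these steps requires identical distributions.

\begin{lemma}[Gaussian estimates; see {\cite[Chapters 5, 7 and 8]{Ver}}]\label{gauss}
Let $g\sim N(0,I_N)$, let $T$ be a subset of the centered ball of radius $r$, and put $X=\sup_{v\in T}g^\top v$. Sudakov's and Dudley's inequalities state that
\[
\sup_{\varepsilon>0}\varepsilon\sqrt{\log\calN(T,\varepsilon)}\lesssim\E X\lesssim\int_0^\infty\sqrt{\log\calN(T,\varepsilon)}\,d\varepsilon.
\]
For $t\ge0$, each of the events $X-\E X\ge t$ and $X-\E X\le-t$ has probability at most $e^{-t^2/(2r^2)}$. An $N\times k$ standard Gaussian matrix has norm at most $\sqrt N+\sqrt k+\sqrt{2t}$ with probability at least $1-e^{-t}$.
\end{lemma}

\begin{lemma}[Martingale Bernstein inequality]\label{mart}
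Let $\zeta_1,\dots,\zeta_n$ be adapted to a filtration. Suppose that, given the past, each $\zeta_j$ is an average of $N$ independent centered variables whose sub-exponential norms are bounded by a universal constant. Then for $0<\alpha\le1$,
\[
\Prob\Big(\max_{\ell\le n}\Big|\sum_{j\le\ell}\zeta_j\Big|>\alpha\Big)\le2\exp(-c\alpha^2N/n).
\]
\end{lemma}

\begin{proof}
For $|\lambda|\le cN$, the conditional mean of $e^{\lambda\zeta_j}$ is at most $e^{C\lambda^2/N}$. Hence $\exp(\lambda\sum_{j\le\ell}\zeta_j-C\lambda^2\ell/N)$ is a nonnegative supermartingale. Apply the maximal inequality with $\lambda=\pm c_1\alpha N/n$ for a small constant $c_1$.
\end{proof}

\end{document}
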